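\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\def\p{\partial}
\def\x{\mathbf x}
\def\k{\mathbf k}
\def\u{\mathbf u}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Steady-state bifurcation of an atmospheric vorticity equation
by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-dimensional Euler equation with Ekman friction $\kappa$ and a zonal
thermal forcing has the basic steady state $\cos x_2$. Z.-M. Chen proved that
classical steady states bifurcate from it on a periodic domain of aspect ratio
$1/\sqrt2\le a<1$. We give a short proof of this theorem, with the same strict
bound on the critical value, for all $1/2<a<1$. The critical value is obtained
by maximizing a quadratic form. An explicit formula then eliminates $\kappa$
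and leaves a coercive equation, which is solved by the Galerkin method. The
resulting steady states form a continuous curve. No particle trajectories,
continued fractions or abstract bifurcation theorems are used.

\medskip
\noindent\textbf{Keywords:} atmospheric vorticity equation, damped Euler
equation, steady-state bifurcation, energy estimates

\medskip
\noindent\textbf{Mathematics Subject Classification:} 35B32, 35Q35, 76B03, 86A10
\end{abstract}
\maketitle

\section{Introduction}

Charney and DeVore \cite{CD} proposed that atmospheric blocking reflects the
coexistence of several equilibria of a forced and damped quasi-geostrophic
flow. Without topography and the Coriolis force, their model becomes
\begin{equation}\label{model}
\frac{\p\Delta\psi}{\p t}+(\nabla\times\psi)\cdot\nabla\Delta\psi
=-\kappa\Delta(\psi-\psi^*),\qquad \psi^*=\cos x_2 .
\end{equation}
Here $\nabla\times\psi=(-\p_2\psi,\p_1\psi)$ is the velocity and $\kappa>0$
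measures the Ekman friction. The stream function is required to satisfy
\begin{equation}\label{bc}
\psi\ \text{ is periodic with cell }\ \Omega_a=[0,2\pi/a]\times[0,2\pi],
\qquad \int_{\Omega_a}\psi\,d\x=0 .
\end{equation}
The zonal flow $\psi^*$ is steady for every $\kappa$.

Steady states of equations of this type, and their uniqueness when they are
small, were studied by Wolansky \cite{Wol}, Barcilon et al.\ \cite{BCT} and
Ilyin \cite{Il}. Bifurcation from $\psi^*$ was established by Chen
\cite[Theorem 1.1]{Chen} for $1/\sqrt2\le a<1$; see also the subsequent work
\cite{Chen2} on the dissipative quasi-geostrophic equation. The difficulty is
that the nonlinear term contains the highest derivative. Chen inverts the
transport operator along particle trajectories and derives H\"older estimates
for the inverse. He then applies Krasnoselskii's bifurcation theorem, after
finding the critical value and proving its algebraic simplicity by the
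continued fraction method of Meshalkin and Sinai \cite{MS} and Iudovich
\cite{Iu}.

Our aim is an elementary proof of Chen's theorem, in the following form.

\begin{Theorem}\label{main}
Let $1/2<a<1$. There are a critical value
\begin{equation}\label{bound}
0<\kappa_a<a\sqrt{\frac{1-a^2}{2(1+a^2)}},
\end{equation}
a number $s_0>0$ and a continuous injective curve
\[
[-s_0,s_0]\ni s\longmapsto(\psi_s,\kappa(s))\in C^3(\Omega_a)\times(0,\infty),
\qquad (\psi_0,\kappa(0))=(\psi^*,\kappa_a),
\]
such that $\psi_s$ is a classical steady-state solution of
(\ref{model})--(\ref{bc}) with $\kappa=\kappa(s)$, and $\psi_s\ne\psi^*$ for
$s\ne0$.
\end{Theorem}

The family is thus parametrized by its amplitude. Like the main theorem of
\cite{Chen}, the statement does not specify on which side of $\kappa_a$ the
branch lies.

The proof rests on one observation. In a suitable unknown, the linearized
operator is coercive on the orthogonal complement of the single function
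$\cos ax_1$, both in $L^2$ and in $H^3$. The nonlinear term loses no derivative
in these energy estimates, and the one remaining scalar equation can be solved
for $\kappa$ explicitly. The $H^3$ estimate then gives existence and the $L^2$
estimate gives continuity of the branch. Apart from Sobolev embeddings and weak
compactness, only Brouwer's fixed point theorem is needed.

Several ingredients are borrowed. The quadratic form $\la Dq,q\ra$ below is
essentially Arnold's energy--Casimir form \cite{Ar}. Section 3 is a concrete
case of the reduction of a separable Hamiltonian system to a self-adjoint
problem, for which see Lin and Zeng \cite{LZ}. A different instability
criterion based on the negative directions of Arnold's form is given by
Cao-Labora et al.\ \cite{CCDV}. Division by the amplitude and projection along
an adjoint eigenfunction belong to the Lyapunov--Schmidt method, as in
\cite{CR}. Galerkin approximation with coercivity in a high norm was used to
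overcome a loss of derivatives by Kato \cite{Kato} and G\"unther \cite{Gu}. We
use these ideas, but none of the theorems of these papers.

All functions are periodic, and $H^j$ is the periodic Sobolev space. We write
\[
\la f,g\ra=\frac2{|\Omega_a|}\int_{\Omega_a}fg\,d\x,\qquad \|f\|^2=\la f,f\ra .
\]
Let $X$ be the space of real $L^2$ functions with zero mean and
$f(-\x)=f(\x)$, and let $X^j=X\cap H^j$. An orthonormal basis of $X$ consists
of the modes $\cos(\k\cdot\x)$, where $\k=(ma,n)\ne0$, $m,n\in\mathbb Z$, and
$\k$ is identified with $-\k$. We set
\[
\chi=\cos ax_1,\qquad V=\{v\in X;\ \la v,\chi\ra=0\}.
\]

Section 2 introduces the new unknown and proves the energy estimates. The
critical value is found in Section 3, and the branch is constructed in
Section 4.

\section{Eulerian formulation of the fluid motion}

Put
\[
J(f,g)=(\nabla\times f)\cdot\nabla g=-J(g,f),\qquad
B=J(\psi^*,\cdot)=\sin x_2\,\p_1 .
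\]
If $f$ and $g$ are even, then $J(f,g)$ is even and has zero mean. Since
$\nabla\times f$ is divergence free,
\begin{equation}\label{skew}
\la J(f,g),h\ra=-\la g,J(f,h)\ra\qquad(f\in C^2,\ g,h\in H^1).
\end{equation}

As $1/2<a<1$, the only mode with $|\k|<1$ is $\chi$, and the only mode with
$|\k|=1$ is $\psi^*$. Define Fourier multipliers $D$, $K$ and $G$ on $X$ by
\[
D\cos(\k\cdot\x)=\frac{|\k|^2}{|\k|^2-1}\cos(\k\cdot\x)\quad(|\k|\ne1),
\qquad D\psi^*=\psi^*,
\]
\[
K=D-I,\qquad G=\Delta^{-1}D .
\]
Then $D$ is a self-adjoint isomorphism of $X$, its multiplier is at least $1$
on $V$, and $K$ and $G$ are bounded from $X^j$ to $X^{j+2}$.

We seek steady states of the form $\psi=\psi^*+sGq$, so that
$\Delta\psi=-\psi^*+sDq$. The function $Dq+Gq=(I+\Delta^{-1})Dq$ differs from
$q$ by a multiple of $\psi^*$, and $B\psi^*=0$. Hence
\[
J(\psi,\Delta\psi)=sB(Dq+Gq)+s^2J(Gq,Dq)=sBq+s^2J(Gq,Dq).
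\]
It is therefore enough to find $q\in X^3$ and $\kappa>0$ with
\begin{equation}\label{eq}
\kappa Dq+Bq+sN(q)=0,\qquad N(q)=J(Gq,Dq).
\end{equation}
Indeed, $\psi$ then lies in $H^5\subset C^3$ and is a classical steady-state
solution of (\ref{model})--(\ref{bc}).

For $0<\delta\le1$ we equip $H^3$ with the equivalent inner product
\[
\la f,g\ra_3=\sum_{|\alpha|\le3}\delta^{2\alpha_2}\la\p^\alpha f,\p^\alpha g\ra,
\qquad \|f\|_3^2=\la f,f\ra_3 .
\]
The modes are orthogonal for this inner product too.

\begin{Lemma}\label{energy}
Given $\kappa>0$, there are $\delta$ and $C$ such that, for all $p\in X^3$,
all $z\in V\cap H^1$ and all smooth $v\in V$,
\begin{align}
\la(\kappa D+B)z,z\ra&\ge\kappa\|z\|^2,&
|\la J(Gp,Dz),z\ra|&\le C\|p\|_3\|z\|^2,\label{low}\\
\la(\kappa D+B)v,v\ra_3&\ge\tfrac\kappa2\|v\|_3^2,&
|\la J(Gp,Dv),v\ra_3|&\le C\|p\|_3\|v\|_3^2.\label{high}
\end{align}
\end{Lemma}

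\noindent{\sl Proof}.
We have $\la Dz,z\ra\ge\|z\|^2$, $\la Dv,v\ra_3\ge\|v\|_3^2$ and
$\la Bz,z\ra=0$. For $|\alpha|\le3$, the commutator
$\p^\alpha Bv-B\p^\alpha v$ is a sum of terms $\p_1^{\alpha_1+1}\p_2^lv$ with
$l<\alpha_2$ and bounded coefficients, and
\[
\delta^{\alpha_2}\|\p_1^{\alpha_1+1}\p_2^lv\|\le\delta\|v\|_3 .
\]
Since $\la B\p^\alpha v,\p^\alpha v\ra=0$, it follows that
$|\la Bv,v\ra_3|\le C_0\delta\|v\|_3^2$ with an absolute constant $C_0$.
Fixing $\delta\le\kappa/(2C_0)$ gives the two inequalities on the left.

Now let $\u=\nabla\times Gp$, so that $\|\u\|_{H^4}\le C\|p\|_3$ and
\[
J(Gp,Dv)=\u\cdot\nabla Kv+\u\cdot\nabla v .
\]
The operator $\u\cdot\nabla K$ has norm at most $C\|p\|_3$ in $L^2$ and in the
algebra $H^3$. Together with (\ref{skew}), this completes (\ref{low}). For
(\ref{high}), expand $\p^\alpha(\u\cdot\nabla v)$ by the Leibniz rule. The term
$\u\cdot\nabla\p^\alpha v$ is orthogonal to $\p^\alpha v$. The others are
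multiples of $\p^\beta\u\cdot\nabla\p^{\alpha-\beta}v$ with $\beta\ne0$. Each
has $L^2$ norm at most $C\|p\|_3\|v\|_3$, because $H^2\subset L^\infty$ bounds
the first factor when $|\beta|\le2$ and the second when $|\beta|=3$. \qed

\section{Linear spectral analysis}

\begin{Theorem}\label{spectral}
There are a number $\kappa_a$ satisfying (\ref{bound}) and smooth functions
$q_0,q^*\in X$ such that
\begin{gather}
(\kappa_aD+B)q_0=0,\qquad(\kappa_aD-B)q^*=0,\label{eig}\\
\la Dq_0,q^*\ra=-2,\qquad\la q_0,\chi\ra=\la q^*,\chi\ra\ne0 .\label{pair}
\end{gather}
\end{Theorem}

\noindent{\sl Proof}.
Let $W_+$ and $W_-$ be the closed spans of the modes $\cos(ax_1+nx_2)$ with $n$
even and $n$ odd respectively, and let $W=W_+\oplus W_-$. On $W$ we have
$D^{-1}=I+\Delta^{-1}$. If $f\in W$ is written as
$\mathrm{Re}\,(\hat f(x_2)\mathrm e^{\mathrm iax_1})$, then $B$ multiplies
$\hat f$ by $\mathrm ia\sin x_2$. Thus $B$ is bounded, skew-adjoint and
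injective on $W$, and it maps $W_\pm$ into $W_\mp$. Consequently $BW_-$ is
dense in $W_+$. Also $\chi\notin BW$, because $1/\sin x_2\notin L^2$.

Consider on $W_-$ the quadratic form
\[
Q(g)=-\la D^{-1}Bg,Bg\ra=-\|Bg\|^2-\la\Delta^{-1}Bg,Bg\ra .
\]
It is weakly upper semicontinuous, since $\Delta^{-1}$ is compact. It takes a
positive value, since $-\la D^{-1}\chi,\chi\ra=a^{-2}-1>0$ and $Bg$ can
approximate $\chi$. As $D\ge I$ on $W_-$, the form $Q$ attains a positive
maximum $\kappa_a^2$, with $\kappa_a>0$, on the set
$\{g\in W_-;\ \la Dg,g\ra\le1\}$. A maximizer $g$ satisfies
\[
\la Dg,g\ra=1,\qquad BD^{-1}Bg=\kappa_a^2Dg .
\]
For $h=-\kappa_a^{-1}D^{-1}Bg\in W_+$ this yields
\[
\kappa_aDh+Bg=0,\qquad\kappa_aDg+Bh=0,\qquad
\la Dh,h\ra=-\kappa_a^{-2}Q(g)=-1 .
\]
The last identity shows that $h\notin V$. Hence $q_0=h+g$ and $q^*=h-g$ satisfy
(\ref{eig}) and (\ref{pair}).

We have $(\kappa_a+B)q_0=-\kappa_aKq_0$, and the smooth function
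$\kappa_a+\mathrm ia\sin x_2$ never vanishes. So $q_0\in H^j$ implies
$q_0\in H^{j+2}$. Thus $q_0$ is smooth, and so are its Fourier projections $h$
and $g$, and $q^*$.

It remains to prove (\ref{bound}). The multiplier of $D^{-1}$ is positive on
every mode except $\chi$, and $Bg$ is not a multiple of $\chi$. This gives the
strict inequality in
\[
\kappa_a^2=Q(g)<(a^{-2}-1)\la Bg,\chi\ra^2=(a^{-2}-1)\la g,B\chi\ra^2
\le(a^{-2}-1)\la D^{-1}B\chi,B\chi\ra ,
\]
where the last step is the Cauchy--Schwarz inequality for $\la D\cdot,\cdot\ra$
on $W_-$. Since $B\chi=\frac a2[\cos(ax_1+x_2)-\cos(ax_1-x_2)]$, the right-hand
side equals
\[
\frac{1-a^2}{a^2}\cdot\frac{a^2}{1+a^2}\cdot\frac{a^2}2
=\frac{a^2(1-a^2)}{2(1+a^2)} .
\]
This is (\ref{bound}). \qed

\medskip
\noindent\textbf{Remark} (not needed below). The number $\kappa_a$ is the
critical value of \cite{Chen}, because it is the only $\kappa>0$ for which
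$(\kappa D+B)p=0$ has a solution $0\ne p\in X^1$. Indeed, pairing this equation
with $p$ and with $q_0$ gives $\la Dp,p\ra=0$ and
$(\kappa+\kappa_a)\la Dp,q_0\ra=0$. So $\la D\cdot,\cdot\ra$ vanishes on the
span of $p$ and $q_0$. This span therefore meets the hyperplane $V$ only at
$0$. Hence $p$ is a multiple of $q_0$ and $\kappa=\kappa_a$.

\section{Bifurcation analysis}

We shall use a standard consequence of Brouwer's theorem.

\begin{Lemma}\label{brouwer}
Let $F$ map the ball $|v|\le r$ of a finite-dimensional Euclidean space
continuously into that space. If $(F(v),v)>0$ whenever $|v|=r$, then $F$ has a
zero.
\end{Lemma}

\noindent{\sl Proof}.
Otherwise $-rF/|F|$ has a fixed point $v$, and there $|v|=r$ and $(F(v),v)<0$.
\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{main}}.
Let $L=\kappa_aD+B$, and fix $\delta$ as in Lemma \ref{energy} with
$\kappa=\kappa_a$.

\emph{First}, we eliminate $\kappa$. By (\ref{pair}) there is $r>0$ such that
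$\la D(q_0+v),q^*\ra\le-1$ on the ball
\[
\mathcal B=\{v\in V\cap H^3;\ \|v\|_3\le r\}.
\]
For $v\in\mathcal B$ and $q=q_0+v$ define
\[
\mu(v)=\frac{\la N(q),q^*\ra}{\la Dq,q^*\ra},\qquad M(v)=N(q)-\mu(v)Dq .
\]
Since $Lq_0=0$, the pair $q$, $\kappa=\kappa_a-s\mu(v)$ solves (\ref{eq})
precisely when
\begin{equation}\label{red}
Lv+sM(v)=0 .
\end{equation}
The left-hand side is always orthogonal to $q^*$, by (\ref{eig}) and the choice
of $\mu$. As $q^*$ and $V$ span $X$ by (\ref{pair}), \emph{equation (\ref{red})
holds as soon as its left-hand side is orthogonal to $V$.}

We need three estimates for $M$. Below, $C$ is independent of $s$ and of
$v,v'\in\mathcal B$. On $\mathcal B$, the functions $\nabla Gq$ and $\nabla Dq$
are bounded in $L^\infty$, so $|\mu(v)|+\|M(v)\|\le C$. Moreover
$M(v)-J(Gq,Dv)=J(Gq,Dq_0)-\mu(v)Dq$ is bounded in $H^3$, because $q_0$ is
smooth. Hence (\ref{high}) gives
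\begin{equation}\label{M1}
|\la M(v),v\ra_3|\le C\qquad\text{for smooth }v\in\mathcal B .
\end{equation}
For $q'=q_0+v'$ and $z=v-v'$ we have
\[
N(q)-N(q')=J(Gq,Dz)+J(Gz,Dq'),\qquad\|J(Gz,Dq')\|\le C\|z\| .
\]
By (\ref{skew}),
$|\la J(Gq,Dz),q^*\ra|=|\la Dz,J(Gq,q^*)\ra|\le C\|z\|$. It follows that
$|\mu(v)-\mu(v')|\le C\|z\|$, and so
\[
\|M(v)-M(v')-J(Gq,Dz)\|\le C\|z\| .
\]
With (\ref{low}), this yields
\begin{equation}\label{M2}
\|M(v)-M(v')\|\le C\|z\|_{H^1},\qquad
|\la M(v)-M(v'),z\ra|\le C\|z\|^2 .
\end{equation}

\emph{Next}, we solve (\ref{red}) for $|s|\le s_0$, with $s_0$ small. Let $V_n$
be the span of the modes in $V$ with $|\k|\le n$. The Fourier projection $P_n$
onto $V_n$ is orthogonal for both inner products. By (\ref{high}) and
(\ref{M1}),
\[
\la P_n(Lv+sM(v)),v\ra_3\ge\tfrac12\kappa_ar^2-Cs_0>0
\qquad(v\in V_n,\ \|v\|_3=r),
\]
for a choice of $s_0$ independent of $n$. Lemma \ref{brouwer} provides
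$v^{(n)}\in V_n\cap\mathcal B$ with $P_n(Lv^{(n)}+sM(v^{(n)}))=0$. A
subsequence converges weakly in $H^3$ and strongly in $H^1$ to some
$v_s\in\mathcal B$. By the first estimate in (\ref{M2}), the function
$Lv_s+sM(v_s)$ is orthogonal to every $V_n$, and hence to $V$. Thus $v_s$
solves (\ref{red}).

\emph{Finally}, we show that these solutions form a curve. For $z=v_s-v_{s'}$,
\[
Lz+s\bigl(M(v_s)-M(v_{s'})\bigr)=(s'-s)M(v_{s'}).
\]
Pairing with $z$ and using (\ref{low}) and (\ref{M2}), we obtain
\[
(\kappa_a-Cs_0)\|z\|^2\le C|s-s'|\,\|z\| .
\]
After decreasing $s_0$, the map $s\mapsto v_s$ is therefore Lipschitz
continuous in $L^2$. Being bounded in $H^3$, it is continuous in $H^{5/2}$ by
interpolation. Since $G$ maps $X^{5/2}$ boundedly into $H^{9/2}\subset C^3$,
the formulas
\[
\psi_s=\psi^*+sG(q_0+v_s),\qquad\kappa(s)=\kappa_a-s\mu(v_s)
\]
define a continuous curve in $C^3(\Omega_a)\times\mathbb R$ through
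$(\psi^*,\kappa_a)$, with $\kappa(s)>0$ if $s_0$ is small. By (\ref{eq}), it
consists of classical steady-state solutions. As $G\chi=\chi/(1-a^2)$ and
$v_s\in V$,
\[
\la\psi_s,\chi\ra=\frac{\la q_0,\chi\ra}{1-a^2}\,s .
\]
The coefficient of $s$ is non-zero by (\ref{pair}). Hence the curve is
injective and $\psi_s\ne\psi^*$ for $s\ne0$. The bound (\ref{bound}) was proved
in Theorem \ref{spectral}. \qed

\end{document}
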